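# Bounded Branches and Pinch-Off in a Phase-Field Model for Lipid Bilayer Vesicles

Claude

*Autonomous unpublished manuscript*

## Abstract

Healey and Dharmavaram showed that global branches of symmetry-breaking equilibria bifurcate from the spherical state in a phase-field model for two-phase vesicles. Their branches consist of radial graphs, and each is either unbounded or returns to the sphere. We extend the theorem to immersed spheres and then decide the alternative in three regimes. If the bending stiffness or the internal pressure is large, every branch is bounded and returns, whatever its symmetry or mode number. For a coercive bending energy the threshold does not depend on the interfacial parameter $\varepsilon$. For constant moduli and any nonnegative pressure, the axisymmetric branch of mode $\ell$ joins the two bifurcation points of that mode once the bending modulus satisfies $B\ge C\ell\sqrt\varepsilon$. The order $\sqrt\varepsilon$ is optimal. At zero pressure, with $\varepsilon$ small and $B\le c\sqrt\varepsilon$, the branches of the first mode never return, and they develop arbitrarily thin necks.

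*Mathematics Subject Classification*: 35B32 · 35B45 · 53C42 · 58J55 · 74K25

## 1. Introduction

Vesicles made from lipid mixtures separate into fluid domains. Some remain nearly spherical, while others form buds [2]. Healey and Dharmavaram [12] studied these states in a model coupling curvature elasticity to a Cahn–Hilliard energy, with the mean of the phase field as bifurcation parameter. Their main result [12, Theorem 6.3, Proposition 6.6] provides global branches of radial graphs with prescribed symmetry. Each branch obeys the alternative of Rabinowitz [19]: it is unbounded, or it meets the spherical state a second time. Two matters are left open in [12, Section 7]. Many branches are expected to be bounded, but none is shown to be. Also, a branch could become unbounded merely because its surfaces cease to be radial graphs.

Related work includes global bifurcation for the phase field on a rigid sphere [13], computation of icosahedral branches [20], existence of minimizers for sharp-interface models [4], [7], and rigidity of the sphere for a single phase [3]. We know of no earlier result that decides the alternative for a deformable two-phase vesicle. The difficulty is that equilibria on a branch need not be minimizers, so no bound on their energy or curvature is available at the outset.

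In Section 2 we record the equilibrium equations. In Section 3 we write them in a conformal parametrization, which gives a compact vector field on an open set of immersions. The idea of fixing the parametrization by a harmonic map appears in Dharmavaram's thesis [8], and we remove the remaining Möbius freedom by Hersch's balancing condition [14].

In Section 4 we linearize, correcting the characteristic equation of [12] for non-constant moduli. We then obtain global bifurcation among immersed spheres (Theorem 4.3). A branch that does not return must now have unbounded curvature or unbounded phase field.

In Section 5 we show that *all* branches are bounded when the stiffness or the pressure is large (Theorem 5.3). The moduli may depend on the phase, with arbitrary contrast. Since they can oscillate on the scale $\sqrt\varepsilon$, we use an estimate in the manner of Meyers [18], which requires no continuity of the coefficients.

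Sections 6 and 7 concern axisymmetric states with constant moduli. Theorem 6.2 shows that the branch of mode $\ell$ is bounded, and identifies where it returns, if $B\ge C_*\ell\sqrt\varepsilon$. This covers every fixed stiffness, pressure and mode number for small $\varepsilon$. One might then hope that all branches are always bounded. Theorem 7.4 shows that this is false, and that the order $\sqrt\varepsilon$ is sharp for $\ell=1$ at zero pressure. The line tension is of order $\sqrt\varepsilon$, so this is a rigorous diffuse-interface counterpart of the budding criterion of Lipowsky [17] and Jülicher and Lipowsky [15]. Section 8 lists what remains open.

**Notation**

The symbols $D$, $\operatorname{div}$ and $\Delta$ refer to the unit sphere $S^2$, and $\mathbf 1$ is the identity on its tangent planes. An immersion $\mathbf f:S^2\to\mathbb R^3$ defines a surface $\Sigma$ with area element $dA=J\,dx$. Its differential operators carry the subscript $\Sigma$. The unit normal $\mathbf n$ is given by the orientation, so that it points outward for $\mathbf f(\mathbf x)=\mathbf x$. We set
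$$\mathbf L=-\nabla_\Sigma\mathbf n,\qquad H=\tfrac12\operatorname{tr}\mathbf L,\qquad K=\det\mathbf L,\qquad V=\tfrac13\int_\Sigma\mathbf f\cdot\mathbf n\,dA .$$
Unmarked integrals are over $S^2$. The norms of $L^s(S^2)$ and $W^{k,s}(S^2)$ are $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$, and $s'=s/(s-1)$. Positive constants $c,C$ may change from line to line. References to [12] are to the arXiv version.

## 2. Equilibrium Equations

The potential energy is
$$\int_\Sigma\Big[B(\phi)H^2+E(\phi)K+\frac\varepsilon2|\nabla_\Sigma\phi|^2+W(\phi)\Big]dA-pV,\tag{2.1}$$
with $\varepsilon>0$ and $p\ge0$, subject to
$$\int_\Sigma dA=4\pi,\qquad \int_\Sigma\phi\,dA=4\pi\lambda .\tag{2.2}$$
We take $W,B,E$ smooth and $B>0$. As in [12], $W''<0$ on an interval $(m_1,m_2)$ and $W''>0$ outside its closure. From Section 5 on we also assume, for some $b>\max|m_i|$, that
$$W'(\pm\infty)=\pm\infty,\qquad B'(\phi)=E'(\phi)=0\ \text{ for }|\phi|\ge b .\tag{2.3}$$
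Moduli of this kind are proposed in [12, Section 7].

Let $\gamma,\mu$ be the multipliers for (2.2), and put
$$\sigma(\phi)=W(\phi)-\mu\phi-\gamma,\qquad g=B'(\phi)H^2+E'(\phi)K .$$
The Lagrangian is (2.1) with $\sigma$ in place of $W$. Under a normal variation $w\mathbf n$ we have
$$\delta\mathbf L=D^2_\Sigma w+w\mathbf L^2,\qquad \delta(dA)=-2Hw\,dA,\qquad \delta|\nabla_\Sigma\phi|^2=2w\,\nabla_\Sigma\phi\cdot\mathbf L\nabla_\Sigma\phi .$$
Since $\operatorname{Cof}\mathbf L$ is divergence free, the Euler–Lagrange equations are
$$\varepsilon\Delta_\Sigma\phi=g+\sigma'(\phi),\tag{2.4}$$
$$\mathcal E:=\Delta_\Sigma(B(\phi)H)+\operatorname{Cof}\mathbf L\cdot D_\Sigma^2E(\phi)+\mathcal R=0,\tag{2.5}$$
where
$$\mathcal R=2BH(H^2-K)+\varepsilon\big(\nabla_\Sigma\phi\cdot\mathbf L\nabla_\Sigma\phi-H|\nabla_\Sigma\phi|^2\big)-2H\sigma-p .$$
An *equilibrium* is a smooth solution of (2.2), (2.4) and (2.5).

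If (2.4) holds, the variation of the Lagrangian along any displacement $\boldsymbol\eta$ is $\int_\Sigma\mathcal E\,\boldsymbol\eta\cdot\mathbf n\,dA$. Translations then give the first identity below. At an equilibrium, dilations give the second:
$$\int_\Sigma\mathcal E\,\mathbf n\,dA=\mathbf 0,\qquad \bar\sigma:=\frac1{4\pi}\int_\Sigma\sigma\,dA=\frac{3pV}{8\pi}.\tag{2.6}$$

**Remark 2.1.** The cofactor term has the opposite sign in [12, (2.8), (2.12)]. The sign can be checked by translating the unit sphere. For $w=\mathbf c\cdot\mathbf x$ our formula gives $\delta K=-\Delta w-2w=0$, as it must. The term vanishes when $E$ is constant.

## 3. A Conformal Description and Abstract Formulation

Let $\mathcal G\subset O(3)$ be a closed subgroup such that
$$\text{no nonzero skew matrix commutes with every element of }\mathcal G.\tag{3.1}$$
This holds if $\mathcal G$ contains a dihedral rotation group $D_n$, $n\ge2$. It also holds if $\mathcal G$ contains $O(2)^-$, the group generated by the reflections in planes through the $x_3$-axis. It therefore holds for all the subgroups from [11, Theorem XIII.9.9] used in [12]. Let $V_0\subset\mathbb R^3$ be the space of vectors fixed by $\mathcal G$. For $\mathbf a\in\mathbb R^3$, let $\boldsymbol\xi_{\mathbf a}=\mathbf a-(\mathbf a\cdot\mathbf x)\mathbf x$, a conformal Killing field on $S^2$.

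Fix $\alpha\in(0,1)$. Let $Z$ be the Banach space of all
$$v=(\mathbf f,m,\phi,\gamma,\mu,\mathbf a,\mathbf b)\in C^{2,\alpha}\times C^{1,\alpha}\times C^{1,\alpha}\times\mathbb R^2\times V_0^2$$
such that $\mathbf f(\mathbf G\mathbf x)=\mathbf G\mathbf f(\mathbf x)$ for $\mathbf G\in\mathcal G$ and the scalar fields $m,\phi$ are $\mathcal G$-invariant. Let $\mathcal O\subset Z$ be the open set on which $\mathbf f$ is an immersion. On $\mathbb R\times\mathcal O$ consider
$$\Delta\mathbf f=2B(\phi)^{-1}mJ\mathbf n+D\mathbf f[\boldsymbol\xi_{\mathbf a}],\tag{3.2}$$
$$\varepsilon\Delta\phi=J(g+\sigma'(\phi)),\tag{3.3}$$
$$-\Delta m=J\big(\operatorname{Cof}\mathbf L\cdot D^2_\Sigma E(\phi)+\mathcal R-\mathbf b\cdot\mathbf n\big),\tag{3.4}$$
$$\int J=4\pi,\qquad\int\phi J=4\pi\lambda,\qquad\int\mathbf xJ=\mathbf 0,\qquad\int\mathbf fJ=\mathbf 0 .\tag{3.5}$$
All geometric quantities here are computed from $\mathbf f$.

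**Proposition 3.1.** *Every solution of (3.2)–(3.5) is a conformally parametrized equilibrium, with $m=B(\phi)H$ and $\mathbf a=\mathbf b=\mathbf 0$.*

**Proof.** Schauder estimates, applied to the three equations in turn, give smoothness. The Dirichlet integral is conformally invariant, so $\int\Delta\mathbf f\cdot D\mathbf f[\boldsymbol\xi_{\mathbf a}]=0$. By (3.2), $\mathbf a=\mathbf 0$. Thus $\Delta\mathbf f$ is normal to $\Sigma$, and the Hopf differential $\mathbf f_z\cdot\mathbf f_z\,dz^2$ is holomorphic. On $S^2$ it must vanish. Hence $\mathbf f$ is conformal, $\Delta=J\Delta_\Sigma$ and $m=BH$. Now (3.3) is (2.4), and (3.4) reads $\mathcal E=\mathbf b\cdot\mathbf n$. By (2.6), $\int_\Sigma(\mathbf b\cdot\mathbf n)^2dA=0$, so $\mathbf b=\mathbf 0$. □

Define $\hat v=\mathcal K(\lambda,v)$ by solving, in this order,
$$\begin{aligned}(1-\Delta)\hat{\mathbf f}&=\mathbf f-2B(\phi)^{-1}mJ\mathbf n-D\mathbf f[\boldsymbol\xi_{\mathbf a}],\\ (1-\varepsilon\Delta)\hat\phi&=\phi-J(g+\sigma'(\phi)),\\ (1-\Delta)\hat m&=m+J\big(\operatorname{Cof}\mathbf L\cdot D^2_\Sigma E(\hat\phi)+\mathcal R-\mathbf b\cdot\mathbf n\big).\end{aligned}$$
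Obtain $\hat\gamma,\hat\mu,\hat{\mathbf a},\hat{\mathbf b}$ by subtracting the four residuals in (3.5) from $\gamma,\mu,\mathbf a,\mathbf b$, respectively. Because the third line uses $\hat\phi$, the triple $(\hat{\mathbf f},\hat m,\hat\phi)$ lies in $C^{3,\alpha}\times C^{2,\alpha}\times C^{2,\alpha}$, and it depends smoothly on $v$ in that norm. So $\mathcal K$ is compact on bounded sets on which $J$ is bounded away from zero. Our system is equivalent to
$$v-\mathcal K(\lambda,v)=0.\tag{3.6}$$

Put $\Psi=W+B+E$. The *trivial* solutions are
$$\mathbf f=\mathbf R\mathbf x,\qquad\phi=\lambda,\qquad\mu=\Psi'(\lambda),\qquad\sigma=p/2,$$
where $\mathbf R$ is one of the finitely many rotations commuting with $\mathcal G$. They include every solution with constant $\phi$ on a round sphere with outward normal, since a Möbius map with $\int\mathbf xJ=\mathbf 0$ is a rotation. We denote by $\mathcal S$ the closure in $\mathbb R\times\mathcal O$ of the set of nontrivial solutions.

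**Lemma 3.2.** *Let $q>2$. A set of solutions of (3.6) on which $\|\phi\|_\infty+\|\mathbf L\|_{L^q(\Sigma)}$ is bounded is relatively compact in $\mathbb R\times\mathcal O$.*

**Proof.** Clearly $\lambda$ is bounded. Integration of (2.4) bounds $\mu$. Then (2.6) and the isoperimetric inequality bound $\gamma$.

By Langer's theorem [16], each surface is, around each point, the graph of a function $u$ over a disc of fixed radius, with $|Du|\le1$ and a uniform $W^{2,q}$ bound. In these flat coordinates the Euler–Lagrange equations have the form
$$\operatorname{div}(\mathbf A_1(Du)D\phi)=F_1,\qquad \operatorname{div}\operatorname{div}(\mathbf A_2(\phi,Du)D^2u)=\operatorname{div}\mathbf F_2\pm p,$$
with $|F_1|\le C(1+|D^2u|^2)$ and $|\mathbf F_2|\le C(1+|D^2u|^2+|D\phi|^2)$. Both are uniformly elliptic, because $B>0$ and $\det D^2u$ contributes nothing to the symbol.

Suppose that $D^2u$ is bounded in $L^s$, $2<s<4$. We apply the interior $L^p$ estimates for divergence-form equations with uniformly continuous coefficients, cf. [9]. The first equation bounds $D\phi$ in $L^{2s/(4-s)}$, so $\phi$ is uniformly Hölder continuous. The second then bounds $D^2u$ in the same space. This step doubles $\frac12-\frac1s$, so finitely many steps reach some $s>4$. Schauder estimates now bound $\phi$ in $C^{1,\alpha'}$ and $u$ in $C^{2,\alpha'}$ for some $\alpha'>0$, and then bound all higher derivatives.

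Given a sequence of such solutions, a subsequence therefore converges smoothly after reparametrization [5], [16]. Conformal coordinates depend continuously on the metric [10]. Hence there are conformal maps $\mathbf m_n$ of $S^2$ such that $\mathbf f_n\circ\mathbf m_n$ converges smoothly to an immersion, and $\phi_n\circ\mathbf m_n$ converges as well. If $\mathbf m_n$ diverged in the conformal group, a subsequence of the measures $J_n\,dx$ would converge to a point mass. This contradicts $\int\mathbf xJ_n=\mathbf 0$. So a subsequence of $\mathbf m_n$ converges, and the lemma follows. □

## 4. Linearized Problem and Global Bifurcation

Let $d_\ell$ be the dimension of the space of $\mathcal G$-invariant spherical harmonics of degree $\ell$. For $\ell\ge1$ and $k=\ell(\ell+1)$ define
$$\chi_\ell(\lambda)=\varepsilon k+\Psi''(\lambda)-\frac{2(k-2)\,[B'(\lambda)+E'(\lambda)]^2}{kB(\lambda)+p}.\tag{4.1}$$
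Note that $\chi_\ell\to\infty$ locally uniformly as $\ell\to\infty$. Let $\mathcal Z$ be the set of zeros of those $\chi_\ell$ with $d_\ell>0$. We call an isolated point $\lambda_0$ of $\mathcal Z$ an *odd crossing* if the sum of $d_\ell$, over all $\ell$ for which $\chi_\ell$ changes sign at $\lambda_0$, is odd.

**Proposition 4.1.** *At a trivial solution with $\lambda\notin\mathcal Z$, the operator $\mathcal I-D_v\mathcal K$ is invertible. The Leray–Schauder index does not depend on $\mathbf R$, and it changes sign at every odd crossing.*

**Proof.** The map $(\mathbf f,\mathbf b)\mapsto(\mathbf R\mathbf f,\mathbf R\mathbf b)$ commutes with $\mathcal K$, so we may take $\mathbf R=\mathbf I$. Write the variation of $\mathbf f$ as $w\mathbf x+\mathbf v$ with $\mathbf v$ tangential. Let $h,\vartheta,\gamma_1,\mu_1$ be the variations of $m/B(\phi),\phi,\gamma,\mu$. The linearized system is
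$$2h=(\Delta+2)w,\qquad\operatorname{div}\big(D\mathbf v+D\mathbf v^T-(\operatorname{div}\mathbf v)\mathbf 1\big)=\boldsymbol\xi_{\mathbf a},\tag{4.2}$$
$$B\Delta h-ph-(B'+E')(\Delta+2)\vartheta=2(\gamma_1+\lambda\mu_1)+\mathbf b\cdot\mathbf x,\tag{4.3}$$
$$\int w=\int\vartheta=0,\qquad\int(2w+\operatorname{div}\mathbf v)\mathbf x=\int(w\mathbf x+\mathbf v)=\mathbf 0,\tag{4.4}$$
$$-\varepsilon\Delta\vartheta+\Psi''\vartheta-2(B'+E')h=\mu_1 .\tag{4.5}$$
Testing the second equation in (4.2) with $\boldsymbol\xi_{\mathbf a}$ gives $\mathbf a=\mathbf 0$. Testing it with $\mathbf v$ shows that $\mathbf v$ is a conformal Killing field. By (3.1), $\mathbf v=\boldsymbol\xi_{\mathbf c}$ with $\mathbf c\in V_0$.

The system splits into finite-dimensional blocks according to the degree $\ell$ of the scalar and vector harmonics. For $\ell=0$ it has only the zero solution. For $\ell\ge1$, equations (4.2)–(4.4) determine all other unknowns from $\vartheta$.

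- If $\ell=1$, then $h=0$ and $\mathbf b=\mathbf 0$, while (4.4) gives first $w=\mathbf c\cdot\mathbf x$ and then $\mathbf c=\mathbf 0$.
- If $\ell\ge2$, then $\mathbf v=\mathbf 0$, $w=-2(B'+E')\vartheta/(kB+p)$ and $h=-(k-2)w/2$.

In both cases (4.5) becomes $\chi_\ell\vartheta=0$.

The operator $\mathcal I-D_v\mathcal K$ is this system composed with an invertible triangular operator that preserves the blocks and is continuous in $\lambda$. By the Schur complement formula, its determinant on the block of degree $\ell\ge1$ is $c_\ell(\lambda)\chi_\ell(\lambda)^{d_\ell}$, with $c_\ell$ continuous and nonzero. The index is the product of the signs of the block determinants. □

**Remark 4.2.** The coupling term $-2(B'+E')h$ in (4.5) is absent from [12, (5.2)], and so the last term of (4.1) is absent from [12, (5.9)]. The two characteristic equations agree for constant moduli. In general, a simple root of [12, (5.9)] with $d_\ell$ odd persists as an odd crossing when $p$ is large, or when a large constant is added to $B$.

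**Theorem 4.3.** *Let $\lambda_0$ be an odd crossing. Then the trivial solution $\mathbf f=\mathbf x$ at $\lambda_0$ belongs to $\mathcal S$, and its connected component $\mathcal X$ in $\mathcal S$ has at least one of the following properties:*

*(i) for every $q>2$, the quantity $\|\phi\|_\infty+\|\mathbf L\|_{L^q(\Sigma)}$ is unbounded on $\mathcal X$;*

*(ii) $\mathcal X$ contains a trivial solution with $\lambda\ne\lambda_0$.*

**Proof.** The change of index implies bifurcation. If (i) fails, $\mathcal X$ is compact by Lemma 3.2. Suppose that (ii) fails too. Rabinowitz's argument [19], applied in a small neighborhood of $\mathcal X$, shows that the jumps of the index at the finitely many trivial points of $\mathcal X$ sum to zero. By Proposition 4.1 these jumps are equal and nonzero, a contradiction. □

## 5. Bounded Branches for Stiff or Inflated Vesicles

Call a solution a *radial graph* if $\mathbf f/|\mathbf f|$ is an orientation-preserving diffeomorphism of $S^2$. Then $\Sigma=\{e^{u(\mathbf x)}\mathbf x\}$, and in this section we regard $\phi$ as a function of this variable $\mathbf x$.

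Put $E_0=\max E$ and $\Gamma=B+E-E_0$. Choose a scale $\kappa>0$ and a constant $C_0$ with $B+|E-E_0|\le C_0\kappa$, and let $\theta=1+p/\kappa$. For symmetric $\mathbf S$ define
$$Q(\mathbf S)=\tfrac14B(\operatorname{tr}\mathbf S)^2+(E-E_0)\det\mathbf S\ \ge\ \tfrac14\Gamma(\operatorname{tr}\mathbf S)^2,$$
with the moduli evaluated at $\phi(\mathbf x)$. Let $Q(\cdot,\cdot)$ be its polar form, and set
$$\mathcal B(u,w)=\frac1\kappa\int\Big[2Q(D^2u,D^2w)-\Gamma\,Du\cdot Dw+\frac p2(Du\cdot Dw-2uw)\Big],$$
$$\mathcal Tu=(D^2u,\sqrt{\theta+2}\,Du,\sqrt\theta\,u),\qquad N_s(u)=\|\mathcal Tu\|_s .$$
Thus $N_s(u)$ is comparable to $\|u\|_{2,s}+\sqrt\theta\|u\|_{1,s}$, uniformly in $\theta$.

Let $\mathcal H$ be the space of smooth functions orthogonal to the harmonics of degrees $0$ and $1$, and let $P$ be the corresponding orthogonal projection. On $\mathcal H$ we have $-\Delta\ge6$. Hence, if $\min\Gamma>0$,
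$$\kappa\mathcal B(w,w)\ge\frac{\min\Gamma}4\int(\Delta w)^2+\Big(\frac32\min\Gamma-\max\Gamma+\frac p3\Big)\int|Dw|^2,\qquad w\in\mathcal H.\tag{5.1}$$
In the next two lemmas we assume that
$$\mathcal B(w,w)\ge c_0N_2(w)^2\quad\text{for all }w\in\mathcal H,\tag{5.2}$$
and all constants depend only on $c_0$ and $C_0$.

**Lemma 5.1.** *There are $q\in(2,3)$ and $C$ such that*
$$N_q(u)\le C\sup_{w\in\mathcal H\setminus\{0\}}\frac{\mathcal B(u,w)}{N_{q'}(w)}\qquad\text{for all }u\in\mathcal H .$$

**Proof.** Bochner's formula gives $\mathcal T^*\mathcal T=(1-\Delta)(\theta-\Delta)$. So the orthogonal projection onto the closure of $\mathcal T\mathcal H$ is
$$\Pi=\mathcal T(\theta-\Delta)^{-1}P(1-\Delta)^{-1}\mathcal T^* .$$
We claim that it is bounded on each $L^s$, $1<s<\infty$, uniformly in $\theta\ge1$. By elliptic regularity, $P(1-\Delta)^{-1}\mathcal T^*F=g_0+\sqrt\theta g_1$ with $\|g_0\|_s+\|g_1\|_{1,s}\le C\|F\|_s$. The resolvent estimate [1] states that $(\theta-\Delta)^{-1}:L^s\to W^{i,s}$ has norm at most $C\theta^{i/2-1}$ for $i=0,1,2$. Applying it to $g_0$ and to $(1-\Delta)^{1/2}g_1$ proves the claim.

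Write $\mathcal B(u,w)=\int\mathbb A\mathcal Tu\cdot\mathcal Tw$, where $\mathbb A$ is a symmetric matrix field with $|\mathbb A|\le C_1$, and $C_1$ depends only on $C_0$. Let $U=\Pi(1-C_1^{-1}\mathbb A)\Pi$. By (5.2), its norm on $L^2$ is at most $1-c_0/C_1$. Its norm on $L^4$ is bounded. By the Riesz–Thorin theorem, its norm on $L^q$ is at most $1-c_0/(2C_1)$ for some $q\in(2,3)$.

Since $\mathcal Tu=U\mathcal Tu+C_1^{-1}\Pi\mathbb A\mathcal Tu$, we get $N_q(u)\le C\|\Pi\mathbb A\mathcal Tu\|_q$. Duality and the $L^{q'}$ bound for $\Pi$ finish the proof. □

**Lemma 5.2.** *There is $\omega_0\in(0,1)$ with the following property. Let a solution of (3.6) be a radial graph with $\|u\|_{C^1}(1+\|u\|_{2,q})\le\omega_0$, and put $\Theta=\varepsilon|D\phi|^2+|\sigma-\bar\sigma|$. Then for every constant $\Gamma_0$,*
$$\kappa N_q(u)\le C\|\Gamma(\phi)-\Gamma_0\|_q+C\sup_{w\ne0}\frac{\int\Theta\,(|w|+|Dw|)}{N_{q'}(w)} .\tag{5.3}$$

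**Proof.** Let $\omega=\|u\|_{C^1}$, $\nu=(1+|Du|^2)^{1/2}$ and $\mathbf M=\mathbf 1+Du\otimes Du$. By [12, (3.6)–(3.10)] and the Gauss–Bonnet theorem, the Lagrangian is, up to a constant,
$$\int\Big[\mathcal Q+\frac\varepsilon2\nu\,\mathbf M^{-1}D\phi\cdot D\phi+\sigma e^{2u}\nu-\frac p3e^{3u}\Big],$$
$$\mathcal Q=\frac B{4\nu}(\mathbf M^{-1}\cdot D^2u-2)^2+\frac{E-E_0}{\nu^3}\det(D^2u-\mathbf M).$$
We vary $u$ in a direction $w\in\mathcal H$, keeping $\phi$ fixed.

The density $\mathcal Q$ is a quadratic polynomial in $D^2u$ whose coefficients are smooth and even in $Du$. It equals $Q(D^2u-\mathbf 1)$ when $Du=0$, and $\Gamma/\nu$ when $D^2u=0$. Its variation is therefore $2Q(D^2u,D^2w)-\Gamma\Delta w-\Gamma Du\cdot Dw$, with an error at most
$$C\kappa\omega\big[(|Du|+|D^2u|)(|Dw|+|D^2w|)+|D^2u|^2|Dw|\big].$$

Next, (2.6) gives $\bar\sigma=\frac p2(1+O(\omega))$. Since $\int w=0$, the variation of $\int(\bar\sigma e^{2u}\nu-\frac p3e^{3u})$, with $\bar\sigma$ held fixed, is
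$$\frac p2\int(Du\cdot Dw-2uw)+O\big(p\,\omega\|u\|_{1,q}\|w\|_{1,q'}\big).$$
The remaining terms contribute at most $C\int\Theta(|w|+|Dw|)$. Using $W^{1,q'}\subset L^{(q/2)'}$ and $\int\Delta w=0$, we obtain
$$\kappa|\mathcal B(u,w)|\le C\Big[\|\Gamma-\Gamma_0\|_q+\kappa\omega(1+\|u\|_{2,q})N_q(u)\Big]N_{q'}(w)+C\int\Theta(|w|+|Dw|).$$

Finally, (3.5) gives $\int e^{2u}\nu=4\pi$ and $\int e^{3u}\nu\,\mathbf x=\mathbf 0$. Hence $|\int u|+|\int u\mathbf x|\le C\omega\|u\|_{1,q}$, and so $N_q(u-Pu)\le C\omega N_q(u)$. Apply Lemma 5.1 to $Pu$ and absorb the terms containing $\omega$. □

We now write $B=\beta+B_0$, where $B_0>0$ is a fixed function and $\beta\ge0$ is a constant.

**Theorem 5.3.** *There is $\Lambda=\Lambda(W,B_0,E,\varepsilon)$ such that the following holds whenever $\beta+p\ge\Lambda$. For every $\mathcal G$ satisfying (3.1), every component of $\mathcal S$ that contains a trivial solution is compact. It consists of radial graphs with*
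$$\|u\|_{C^1}\le C(\beta+p)^{-\eta},\qquad\|\phi\|_\infty\le C,$$
*where $C$ and $\eta>0$ depend only on $W,B_0,E$. In particular, every branch in Theorem 4.3 is bounded and satisfies (ii). If*
$$\max E<\min(B_0+E),\tag{5.4}$$
*then $\Lambda$ can be chosen independently of $\varepsilon$.*

Condition (5.4) says that $B_0H^2+EK$ is positive definite in $\mathbf L$ after a constant is added to $E$. It holds for every $B_0$ if $E$ is constant, and for every $E$ if $B_0$ is large enough.

**Proof.** Take $\kappa=1+\beta$, so that $C_0$ depends only on $B_0$ and $E$. Step 2 supplies a constant $c_0$ with the same dependence, and these two constants fix $q$. Put
$$s=q/2,\qquad \eta=\tfrac12-\tfrac1q,\qquad \delta=\kappa^{-1}\theta^{-\eta}\le(\kappa+p)^{-\eta}.$$
The Gagliardo–Nirenberg inequalities give
$$\|u\|_{C^1}\le C\theta^{-\eta}N_q(u),\qquad\|w\|_{1,s'}\le C\theta^{-\eta}N_{q'}(w).\tag{5.5}$$
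We study radial graphs satisfying
$$\kappa N_q(u)\le R,\qquad|\mu|\le M .\tag{5.6}$$
The numbers $M,R,\Lambda$ are chosen in this order. Below, $C$ depends only on $B_0$ and $E$, while $C_M$ may also depend on $W$ and $M$.

*Step 1: the phase field.* By (5.5), $\|u\|_{C^1}\le C\delta R$. So $\|u\|_{C^1}(1+\|u\|_{2,q})$ is as small as we wish when $\Lambda$ is large. We have $|g|\le C(1+|D^2u|^2)$, and $g=0$ where $|\phi|\ge b$. Evaluating (2.4) at the extrema of $\phi$ and using (2.3) gives $\|\phi\|_\infty\le C_M$.

Furthermore,
$$|e^{2u}\nu\Delta_\Sigma\phi-\Delta\phi|\le C\|u\|_{C^1}(|D^2\phi|+|D^2u||D\phi|).$$
Since $W^{1,s}\subset L^{2s/(2-s)}$, the right side can be absorbed in the $L^s$ estimate for $\Delta$. Thus $\|D\phi\|_{1,s}\le C\|\Delta_\Sigma\phi\|_s$. Together with $\|D\phi\|_{2s}^2\le C\|\phi\|_\infty\|D^2\phi\|_s$, this yields
$$\varepsilon\|D\phi\|_{1,s}+\big\|\varepsilon|D\phi|^2\big\|_s\le C_M\|g+\sigma'(\phi)\|_s\le C_M(1+\|u\|_{2,q}^2).\tag{5.7}$$

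*Step 2: coercivity.* Suppose that (5.4) holds, or that $\beta\ge2\operatorname{osc}E$. Then $\min\Gamma\ge c\kappa$, while $\operatorname{osc}\Gamma\le C$. So (5.1) gives (5.2) for large $\Lambda$, independently of $\varepsilon$.

In the remaining case $\kappa\le C$ and $p$ is large. By (5.7), $\phi$ has a Hölder bound depending on $\varepsilon,M,R$. Hence $E(\phi)-E_0=E_1+E_2$ with $|E_1|\le\frac18\min B_0$ and $\|E_2\|_{C^1}\le C'$, where $C'$ is independent of $p$. Integration by parts gives $|\int E_2\det D^2w|\le C'\|w\|_{2,2}\|w\|_{1,2}$. Therefore, with a larger $C'$,
$$\kappa\mathcal B(w,w)\ge\frac{\min B_0}4\int(\Delta w)^2+\Big(\frac p3-C'\Big)\int|Dw|^2,\qquad w\in\mathcal H.$$
Again (5.2) holds for large $\Lambda$, with $c_0$ depending only on $B_0$ and $E$. This is the only place where $\Lambda$ depends on $\varepsilon$.

*Step 3: the first inequality in (5.6) is strict.* By (5.3) and (5.5),
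$$\kappa N_q(u)\le C\|\Gamma-\Gamma_0\|_q+C\theta^{-\eta}\|\Theta\|_s .\tag{5.8}$$
With (5.7) and $|\sigma-\bar\sigma|\le C_M$, this gives $\kappa N_q(u)\le C_M(1+\delta R^2)$. Take $R=4C_M$, and then $\Lambda$ so large that $\delta R^2\le1$. We get $\kappa N_q(u)\le R/2$.

*Step 4: the second inequality is strict on $\mathcal S$.* Let $M_0=\max_{[-b,b]}(|W'|+|\Psi'|)$, and suppose that $\mu=M>M_0$. The case $\mu=-M$ is symmetric. The equation $W'=M$ has a single root $\phi_M>b$, and $\sigma'(\phi)/(\phi-\phi_M)$ lies between $C_M^{-1}$ and $C_M$ on the range of $\phi$.

Testing (2.4) with $|\phi-\phi_M|^{s-2}(\phi-\phi_M)$ gives $\|\phi-\phi_M\|_s\le C_M\|g\|_s$. Now $g$ vanishes outside $\Omega=\{\phi<b\}$. Hence the first inequality in (5.7) yields
$$\|\Theta\|_s\le C_M\|g\|_s\le C_M\big(|\Omega|^{2/q}+N_q(u)^2\big).$$
Use (5.8) with $\Gamma_0=\Gamma(b)$:
$$N_q(u)\le C|\Omega|^{1/q}+C_M\delta\big(|\Omega|^{2/q}+N_q(u)^2\big).$$
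Since $N_q(u)\le R$, for large $\Lambda$ we conclude that $N_q(u)\le C|\Omega|^{1/q}$, with $C$ independent of $M$. By Hölder's inequality, $\int_\Omega|D^2u|^2\le C|\Omega|$.

The divergence theorem on regular sublevel sets of $\phi$ shows that $\int_\Omega\Delta_\Sigma\phi\,dA\ge0$. Thus (2.4) gives
$$(M-M_0)|\Omega|\le C\int_\Omega|g|\le C_2|\Omega|,$$
where $C_2$ depends only on $B_0$ and $E$. Choose $M=M_0+C_2+1$. Then $\Omega$ is empty, so $u=0$ and $\phi=\phi_M$. This trivial solution is not in $\mathcal S$, because every $\chi_\ell$ is positive for $|\lambda|\ge b$.

*Step 5: continuation.* Consider the points of $\mathcal S$ that are radial graphs satisfying (5.6). They form a closed set, since $\mathbf f\cdot\mathbf n\ge c$ on them. They form a relatively open set by Steps 3 and 4. They include every trivial point of $\mathcal S$, since there $|\lambda|<b$ and so $|\mu|\le M_0$. They therefore include the whole component of any such point. On it $\|\phi\|_\infty+\|\mathbf L\|_{L^q(\Sigma)}$ is bounded, and Lemma 3.2 applies. □

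## 6. Axisymmetric Branches

In this section and the next, $B$ and $E$ are constant, $\kappa=B/2$ and $\mathcal G=O(2)^-$, so that $d_\ell=1$. We assume that on $[m_1,m_2]$ the function $W''$ strictly decreases and then strictly increases, as for the usual quartic potential. If $\varepsilon\ell(\ell+1)<-\min W''$, then $\chi_\ell$ has exactly two zeros $\lambda_\ell^-<\lambda_\ell^+$. Both are odd crossings. Let $\mathcal X_\ell^\pm$ be the corresponding branches.

Put $x_3=\tanh\tau$, and let a dot denote $d/d\tau$. A solution on $\mathcal X^\pm_\ell$ is a surface of revolution with profile $(r(\tau),z(\tau))$. Here $r\neq0$ because $\mathbf f$ is an immersion, and $r>0$ by connectedness. Conformality means that $\dot r=r\cos\psi$ and $\dot z=r\sin\psi$ for an angle $\psi$. The eigenvalues of $-\mathbf L$ are
$$k_1=\dot\psi/r,\qquad k_2=\sin\psi/r .$$
Let $t=\sigma-\varepsilon\dot\phi^2/(2r^2)$ denote the meridional tension. Equation (2.4) gives
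$$\varepsilon\ddot\phi=r^2\sigma'(\phi),\qquad \dot t=\varepsilon r^{-2}\dot\phi^2\cos\psi .\tag{6.1}$$

Suppose that $\phi$ is not constant. We have $W'(\max\phi)\le\mu\le W'(\min\phi)$ and $\int_\Sigma\sigma'(\phi)\,dA=0$. It follows that $W'=\mu$ has three roots $\phi_-<\phi_0<\phi_+$, and that
$$\phi_-\le\min\phi<\phi_0<\max\phi\le\phi_+ .\tag{6.2}$$
In particular $\phi$ and $\mu$ are bounded in terms of $W$ alone.

Define the *mode* of such a solution to be the number of maximal intervals of monotonicity of $\phi(\tau)$. The mode of a trivial point of $\mathcal S$ is the unique $\ell$ with $\chi_\ell(\lambda)=0$. The following is the classical nodal argument, cf. [19].

**Lemma 6.1.** *The points of $\mathcal X_\ell^\pm$ at which the mode is defined form a relatively open set, on which the mode is locally constant.*

**Proof.** Let $\phi$ be nonconstant. If $\sigma'(\phi)$ vanished at a pole or at a zero of $\dot\phi$, uniqueness for (6.1) would make $\phi$ constant. So the poles and the critical parallels of $\phi$ are nondegenerate, and their number is stable under $C^2$-small axisymmetric perturbations.

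Now let nontrivial solutions converge to a trivial one of mode $i$. By (3.6), their normalized differences from the trivial line converge, along a subsequence, to a null vector. The phase components converge in $C^2$ to a nonzero multiple of the Legendre polynomial $P_i(x_3)$. This function is nondegenerate in the same sense and has $i$ intervals of monotonicity. □

**Theorem 6.2.** *There is $C_*=C_*(W)$ with the following property. If $p\ge0$, $\varepsilon\ell(\ell+1)<-\min W''$ and*
$$B\ge C_*\ell\sqrt\varepsilon,$$
*then $\mathcal X_\ell^-=\mathcal X_\ell^+$. This branch is compact, and its only trivial points are those at $\lambda_\ell^-$ and $\lambda_\ell^+$. It consists of radial graphs of mode $\ell$ with $\|u\|_{C^1}\le C(W)\,\ell\sqrt\varepsilon/B$.*

**Proof.** Here $\Gamma=B$, so (5.1) gives (5.2) with an absolute constant. Fix an absolute $\rho>0$ such that $N_q(u)\le\rho$ implies the hypothesis of Lemma 5.2. Consider a radial graph with $N_q(u)\le\rho$. If $\phi$ is constant, then $\Theta=0$ and (5.3) shows that the solution is trivial.

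Suppose instead that $\phi$ is nonconstant of mode $\ell$. Let $s\in[0,S]$ be arclength on the profile. Then $r$ is comparable to $\min(s,S-s)$, and $\varepsilon r\phi_s=\int_0^sr\sigma'\,ds$. Hence $|\varepsilon\phi_s|\le Cr$ and $|\varepsilon\phi_{ss}|\le C$. Interpolation with (6.2) gives $\varepsilon\phi_s^2\le C$. The total variation of $\phi$ is at most $C\ell$, so
$$\int_0^S\varepsilon\phi_s^2\,ds\le C\ell\sqrt\varepsilon .$$
By (6.1), $|t_s|\le\varepsilon\phi_s^2/r$, and therefore
$$\int_0^S|t-t(S/2)|\,ds\le\int_0^S\min(s,S-s)|t_s|\,ds\le C\ell\sqrt\varepsilon .$$
Since $\sigma=t+\frac\varepsilon2\phi_s^2$, we obtain $\int_0^S\Theta\,ds\le C\ell\sqrt\varepsilon$. The trace inequality bounds the line integral of $|w|+|Dw|$ over any parallel by $C\|w\|_{2,1}$. Thus (5.3) gives
$$N_q(u)\le C\ell\sqrt\varepsilon/B,$$
which is at most $\rho/2$ when $C_*$ is large.

With Lemma 6.1, this shows that the radial graphs of mode $\ell$ with $N_q(u)\le\rho$ form an open and closed subset of $\mathcal X^-_\ell$. They therefore exhaust it. By Lemma 3.2 the branch is compact. By Theorem 4.3 it has a second trivial point, which has mode $\ell$ and so lies at $\lambda_\ell^+$. □

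## 7. Pinch-Off for Soft Vesicles

We keep the setting of Section 6 and let $p=0$. Define
$$h=k_1+k_2,\qquad X=r(k_2-k_1)=\sin\psi-\dot\psi,\qquad Y=rh=\sin\psi+\dot\psi,$$
$$a(\tau)=\int_{-\infty}^\tau r^2\,d\tau,\qquad j(\tau)=-\frac2\kappa\int_{-\infty}^\tau\sigma r^2\,d\tau .$$
The area coordinate $a$ runs from $0$ to $2$. Since $|\dot r|\le r$, we have $r^2\le2\min(a,2-a)\le2$. By (2.6), $j(\pm\infty)=0$. The next lemma expresses the balance of forces on a cap, cf. [6], [15].

**Lemma 7.1.** *Every axisymmetric equilibrium satisfies*
$$\dot h=-\frac{j\sin\psi}r,\qquad (rX)^{\cdot}=jr\sin\psi,\qquad\ddot\psi=\sin\psi\,(\cos\psi-j),\tag{7.1}$$
$$\kappa(XY+2j\cos\psi)=\varepsilon\dot\phi^2-2r^2\sigma=-2r^2t .\tag{7.2}$$

**Proof.** Equation (2.5) reads
$$\kappa r\ddot h=\tfrac\varepsilon2X\dot\phi^2+r^2\sigma Y-\tfrac\kappa2X^2Y.$$
The definitions give $(rX)^\cdot=-r^2\dot h$ and $(XY)^\cdot=-2r\dot h\dot\psi$, while (6.1) gives $(r^2t)^\cdot=2r^2\sigma\cos\psi$. Put
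$$T_1=r^2t+\tfrac\kappa2XY,\qquad T_2=\kappa r\dot h,\qquad T_3=T_2\cos\psi-T_1\sin\psi .$$
Then
$$\dot T_1=2r^2\sigma\cos\psi-T_2\dot\psi,\qquad\dot T_2=2r^2\sigma\sin\psi+T_1\dot\psi+T_3 .$$
It follows that $(T_3/r)^\cdot=0$ and $(T_1\cos\psi+T_2\sin\psi)^\cdot=2r^2\sigma$. At the poles $T_1,T_2=O(r^2)$. Hence $T_3=0$ and $(T_1,T_2)=-\kappa j(\cos\psi,\sin\psi)$. This proves (7.2) and the first two equations in (7.1). The third follows by differentiating $Y=rh$. □

**Lemma 7.2.** *Suppose that $\dot\phi$ never vanishes and $k_2\ge0$. Then:*

*(a) $\sigma<0$ at both poles;*

*(b) there is $\tau_*$ with $\sigma>0$ at $\tau_*$, $j>0$ on $(-\infty,\tau_*)$ and $j<0$ on $(\tau_*,\infty)$;*

*(c) $t<0$, $h>0$ and $k_2>0$ everywhere, including the poles, and $|\dot\psi|<\sin\psi$ for all $\tau$.*

**Proof.** By (6.2), $\sigma(\phi(\tau))$ strictly increases and then strictly decreases. Its mean is zero. If it changed sign only once, $j$ would never vanish. This is impossible, because (7.1) gives $\int_{\mathbb R}jr\sin\psi\,d\tau=0$, while $\sin\psi\ge0$ and $\sin\psi=1$ on the widest parallel. So $\sigma$ has the sign pattern $(-,+,-)$, which proves (a) and (b).

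By (7.1), $h$ attains its minimum at $\tau_*$. Also $X\ge0$, with strict inequality wherever $\sin\psi>0$.

At the poles $t=\sigma<0$. At an interior maximum of $t$, (6.1) gives $\cos\psi=0$ and $\dot\psi\ge0$. There $X>0$ and $Y\ge1$, so $t<0$ by (7.2). Thus $t<0$ everywhere.

At $\tau_*$, equation (7.2) now gives $XY>0$, and so $\min h>0$. Hence $k_2\ge h/2>0$, and $X,Y>0$ for all $\tau$. □

**Proposition 7.3.** *Let $\lambda_*\in(m_1,m_2)$. There are $c_*,\varepsilon_*>0$ such that, for $\varepsilon\le\varepsilon_*$ and $B\le c_*\sqrt\varepsilon$, no equilibrium as in Lemma 7.2 has $\lambda=\lambda_*$.*

**Proof.** Otherwise there is a sequence of such equilibria with $\varepsilon\to0$ and $\kappa/\sqrt\varepsilon\to0$. We omit the index and pass to subsequences freely. Constants are independent of the index.

By reflection we may assume $\dot\phi>0$. Reflecting again and replacing $\phi$ and $W$ by $-\phi$ and $W(-\,\cdot)$ if necessary, we may also assume $\phi(\tau_*)\ge\phi_0$.

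Let $-\sigma_0<0$ be the value of $\sigma$ at $a=0$. Put $G=\sigma+\sigma_0$ and $F=\varepsilon\dot\phi>0$. As functions of $a$,
$$F_a=\sigma'(\phi),\qquad\varepsilon r^2\phi_a=F,\qquad F(0)=F(2)=0 .\tag{7.3}$$
Since $(F^2)_a=2\varepsilon r^2G_a$ and $r^2\le2$,
$$F^2\le4\varepsilon G\quad\text{where }\phi\le\phi_0 .\tag{7.4}$$

*Step 1: both phases occupy a definite area.* By (7.4), $\int_0^2|\sigma'(\phi)|\,da=2\max F\to0$. Also $\varepsilon r^2F_{aa}=W''(\phi)F$ and $F>0$. By Sturm comparison, the $a$-interval on which $\phi$ lies in a given compact subinterval of $(m_1,m_2)$ has length $O(\sqrt\varepsilon)$.

We may assume that $\mu$ and $\gamma$ converge, that $\phi_\pm\to\phi^\infty_\pm$, and that the monotone functions $\phi(a)$ converge pointwise. By the preceding paragraph, the limit takes only the values $\phi_-^\infty\le m_1$ and $\phi_+^\infty\ge m_2$ almost everywhere. Its mean is $\lambda_*$. So it equals $\phi^\infty_-$ on $(0,a_0)$ and $\phi^\infty_+$ on $(a_0,2)$, for some $a_0\in(0,2)$.

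Let $\sigma^\infty$ be the limit of the functions $\sigma(\cdot)$. Lemma 7.2(a) gives $\sigma^\infty(\phi_\pm^\infty)\le0$, and $\bar\sigma=0$ forces both values to vanish. Consequently $(\sigma^\infty)'$ changes sign between them. So $\phi_-^\infty<m_1$, $\phi^\infty_+>m_2$, and $\sigma^\infty>0$ on $(\phi_-^\infty,\phi_+^\infty)$.

*Step 2: the tension is nearly constant in the first phase.* Let $d=a_0/5$ and $v=\phi-\phi_-$. On $[0,9d/2]$ we have $v\to0$ uniformly, so $cv\le\sigma'(\phi)\le Cv$. On this interval $G$ is nonnegative and increasing, and $j>0$ at its right end. Hence $\int_0^{9d/2}G\,da\le\frac92d\,\sigma_0$, which gives $G(4d)\le9\sigma_0$.

Integrating (7.3) twice over $[3d,4d]$ gives $v(4d)\ge c\,v(3d)/\varepsilon$. It follows that
$$G(3d)\le Cv(3d)^2\le C\varepsilon^2\big(v(4d)^2-v(3d)^2\big)\le C\varepsilon^2G(4d)\le C\varepsilon^2\sigma_0 .$$
Thus $\sigma=-\sigma_0(1+o(1))$ on $[0,3d]$, and $\varepsilon\dot\phi^2=o(\sigma_0)$ there by (7.4). With $j_0=\sigma_0/\kappa$, equation (7.2) yields, uniformly for $d\le a\le3d$,
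$$cj_0\le j\le Cj_0,\qquad XY+2j\cos\psi=j_0\,(2r^2+o(1)).\tag{7.5}$$

*Step 3: there is $\tau_1$ with $d\le a(\tau_1)\le3d$ and $r(\tau_1)\ge c$.* If not, we may assume that $r\to0$ uniformly on this range. Since $XY>0$, (7.5) gives $\cos\psi\le o(1)$. Also $\int_d^{3d}\cos\psi\,da=[r^2/2]_d^{3d}\to0$. Therefore $\int_d^{3d}|\cos\psi|\,da\to0$.

The $\tau$-length of the range tends to infinity, and $\log r$ and $\psi$ are $1$-Lipschitz in $\tau$. By averaging, there are $\tau$-intervals of unit length on which $\psi\to\pi/2$ uniformly. On them, (7.1) gives $\ddot\psi\le o(1)-cj_0$, which forces $j_0\to0$. Then $\ddot\psi\to0$, and so $\dot\psi\to0$. Hence $XY=\sin^2\psi-\dot\psi^2\to1$, contradicting (7.5).

*Step 4: $j\le Cr$ on $[\tau_1,\tau_*]$.* At $\tau_1-1$ we have $r\ge c$, hence $a\ge c$ and $h=Y/r\le C$. As $h$ decreases up to $\tau_*$,
$$h\le C,\qquad XY\le Cr\qquad\text{on }[\tau_1-1,\tau_*].\tag{7.6}$$
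The function $j(a)$ vanishes at $0$, is concave while $\phi\le\phi_0$, and decreases from there to $\tau_*$. So $j/a$ is nonincreasing up to $\tau_*$, and
$$j(\tau)\le Cj(\tau')\qquad\text{for }\tau_1-1\le\tau'\le\tau\le\tau_* .\tag{7.7}$$

Let $y=Y/\sin\psi\in(0,2)$. By (7.1), $\dot y=y(2-y)\cos\psi-j$. Integrating over $[\tau-1,\tau]$ and using (7.7), we get $j(\tau)\le C\max_{[\tau-1,\tau]}y$. Since $\log r$ and $\log\sin\psi$ are $1$-Lipschitz, this gives
$$j\le C,\qquad j\sin\psi\le Cr\qquad\text{on }[\tau_1,\tau_*].$$
Where $\cos\psi\le0$, (7.2) and $t<0$ also give $2j|\cos\psi|\le XY\le Cr$. So $j\le Cr$ at all such points.

For general $\tau\in[\tau_1,\tau_*]$, let $\tau'$ minimize $r$ on $[\tau_1,\tau]$. Either $\tau'=\tau_1$ or $\cos\psi(\tau')\le0$. In both cases $j(\tau')\le Cr(\tau')\le Cr(\tau)$, and (7.7) proves the claim.

*Step 5: the interface cannot be supported.* Fix numbers $\phi_-^\infty<\phi_1<\phi_2<m_1$, and let $I=\{\tau:\phi_1\le\phi\le\phi_2\}$. Eventually $I\subset[\tau_1,\tau_*]$, and $\sigma\ge c$ on $I$. By the definition of $j$ and Step 4,
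$$\int_\tau^{\tau'}r^2\,d\tau\le C\kappa j(\tau)\le C\kappa r(\tau)\qquad\text{whenever }[\tau,\tau']\subset I .$$
Hence $r\min(1,|I|)\le C\kappa$ on $I$. We claim that
$$\int_Ir\,d\tau\le C\kappa,\qquad\int_I\sqrt r\,d\tau\le C\sqrt\kappa .\tag{7.8}$$
This is immediate if $|I|\le1$. If $|I|>1$, then $r\le C\kappa\to0$ on $I$, so $Y\le\frac14$ by (7.6). Then
$$(\sqrt r\cos\psi)^\cdot=\sqrt r\,\big(\tfrac12\cos^2\psi+\sin^2\psi-Y\sin\psi\big)\ge\tfrac14\sqrt r .$$
Integration gives the second bound in (7.8), and the first follows from it.

Finally, (7.2), (7.6) and Step 4 give $\varepsilon\dot\phi^2\le C(r^2+\kappa r)$ on $I$. By (7.8),
$$\phi_2-\phi_1=\int_I\dot\phi\,d\tau\le\frac C{\sqrt\varepsilon}\int_I(r+\sqrt{\kappa r})\,d\tau\le\frac{C\kappa}{\sqrt\varepsilon}\to0,$$
a contradiction. □

Call a parallel with $\dot r=0\le\ddot r$ a *neck*.

**Theorem 7.4.** *There are $c_*,\varepsilon_*>0$, depending only on $W$, with the following property. If $p=0$, $\varepsilon\le\varepsilon_*$ and*
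$$B\le c_*\sqrt\varepsilon,$$
*then $\mathcal X_1^-$ and $\mathcal X_1^+$ are disjoint, and neither contains a second trivial solution. Each consists of embedded, strictly mean-convex surfaces, and each contains surfaces with necks of arbitrarily small radius.*

**Proof.** Let $\mathcal X$ be either branch. Its points of mode $1$ with $k_2>0$ on all of $\Sigma$ form a nonempty open subset. We show that this subset is closed. A limit point has $k_2\ge0$. If its phase field is constant, then $\sigma=0$ by (2.6). So $j=0$ and $X=0$, the surface is round, and the solution is trivial. In either case the mode of the limit is defined, and it equals $1$ by Lemma 6.1. If the phase field is nonconstant, Lemma 7.2 gives $k_2>0$.

The subset is therefore all of $\mathcal X$. Its surfaces are embedded because $\dot z>0$, and they have $h>0$.

Apply Proposition 7.3 at the minimum point $\lambda_*$ of $W''$, which lies between $\lambda_1^-$ and $\lambda_1^+$. Neither branch reaches $\lambda=\lambda_*$. So they are disjoint, and alternative (ii) of Theorem 4.3 fails. Since $\phi$ is bounded, the curvature is unbounded on $\mathcal X$. As $|k_1|\le k_2$, so is $k_2$.

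Suppose that all necks on $\mathcal X$ have radius at least $r_0>0$. Since $\dot k_2=-X\dot r/r^2$, an interior maximum of $k_2$ lies on a neck, where $k_2\le1/r_0$. To reach a contradiction it remains to bound $k_2$ at the poles. We treat $a=0$, the other pole being the same. Constants may now depend on $\varepsilon$, $B$ and $r_0$.

We have $|j|+|\dot\phi|+r^2\le Ca$. By (7.2) there is $a_1>0$, the same for all of $\mathcal X$, such that $XY\le\frac12$ and $r<r_0$ for $a\le a_1$. In this range $|\dot\psi|\ge\frac12$ whenever $|\cos\psi|\le\frac12$, so $\int|\cos\psi|\,d\tau\ge c$ over every unit interval. Moreover $r$ has no local minimum there. Hence
$$a(\tau)\le C\int_{-\infty}^\tau r|\dot r|\,d\tau\le C\max_{(-\infty,\tau]}r^2\qquad\text{for }a(\tau)\le a_1 .$$
It follows that $r$ increases from the pole to a point where $r\ge c$, and hence $k_2\le C$ at that point. Up to that point $a\le Cr^2$, so (7.1) gives $rX\le Cr^3$. Thus $|\dot k_2|\le C\dot r$, which bounds $k_2$ at the pole. □

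## 8. Concluding Remarks

The continuation argument in Theorem 5.3 uses only connectedness and the position of the centroid. For groups that fix no nonzero vector, the centroid is automatically at the origin. The argument then applies directly to the continua of radial graphs in [12], with the sign in Remark 2.1 corrected. In particular, the dihedral, tetrahedral, octahedral and icosahedral branches illustrated there are bounded for stiff or inflated vesicles.

Theorem 7.4 shows that some restriction on the parameters is needed. Its range includes $\varepsilon\le B\le c_*\sqrt\varepsilon$, where the standing assumption $B\ge\varepsilon$ of [12] holds. Together with Theorem 6.2 it locates the threshold for the first mode at zero pressure up to a constant factor. We have not determined what happens between $c_*\sqrt\varepsilon$ and $C_*\sqrt\varepsilon$.

Other questions remain open. Outside the setting of Section 6 we have no nodal invariant. We therefore do not know to which bifurcation point such a branch returns, or whether it is bounded for moderate stiffness and pressure as $\varepsilon\to0$. Our arguments also give no information about stability.
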